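\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbf R}
\newcommand{\ph}{\varphi}
\newcommand{\ov}{\overline}

\begin{document}
\title[Logistic problems with boundary blow-up]{Logistic problems with boundary blow-up: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of C\^{\i}rstea and R\u adulescu on the existence, uniqueness and blow-up rate of the large solution of $\Delta u+au=b(x)f(u)$, where $f$ varies regularly and $b$ may vanish both on the boundary and inside the domain. Only the definition of regular variation is used. The rate is obtained by evaluating the equation at a maximum point, and one argument gives both the upper and the lower bound. The method also yields the two-term expansions found by these authors.
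\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Omega$ be a bounded domain of $\RR^N$, $N\geq3$, with smooth boundary, and write $d(x)=\operatorname{dist}(x,\partial\Omega)$. This paper is concerned with the logistic equation
\begin{equation}\label{eq}
\Delta u+au=b(x)f(u)\qquad\text{in }\Omega,
\end{equation}
where $a\in\RR$ and $0\leq b\in C^{0,\mu}(\ov\Omega)$. A non-negative solution $u\in C^2(\Omega)$ is called \emph{large} if $u(x)\to\infty$ as $d(x)\to0$.

The weight $b$ may vanish on $\partial\Omega$, and also inside $\Omega$. Let $\Omega_0$ be the interior of its zero set. As in \cite{CR}, we suppose that $\Omega_0$ is connected and satisfies an exterior cone condition, that $\ov\Omega_0\subset\Omega$, and that $b>0$ in $\Omega\setminus\ov\Omega_0$. We write $\lambda_{\infty,1}$ for the first Dirichlet eigenvalue of $-\Delta$ in $\Omega_0$, and $\lambda_{\infty,1}=\infty$ if $\Omega_0$ is empty. The standing hypothesis on $f$ is
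\begin{equation}\tag{$A_1$}
0\leq f\in C^1[0,\infty),\quad\text{and }\ g(u):=f(u)/u\ \text{ is strictly increasing for }u>0.
\end{equation}
It implies that $f(0)=0$, so large solutions are positive by the strong maximum principle.

Loewner and Nirenberg \cite{LN} proved uniqueness for $\Delta u=u^{(N+2)/(N-2)}$ by showing that all large solutions blow up at the same rate. Bandle and Marcus \cite{BM} carried this out for more general nonlinearities. The logistic equation with $f(u)=u^p$ was treated by Du and Huang \cite{DH} and, when $b$ vanishes like a power of $d$, by Garc\'{\i}a-Meli\'an, Letelier-Albornoz and Sabina de Lis \cite{GLS}. C\^{\i}rstea and R\u adulescu settled the existence question in \cite{CR1}. They brought regular variation into the subject in \cite{CR2,CR3,CR}.

We recall their setting. The notation $f\in RV_{\rho+1}$ means that
\begin{equation}\label{rv}
\lim_{u\to\infty}\frac{g(\xi u)}{g(u)}=\xi^\rho\qquad\text{for every }\xi>0.
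\end{equation}
For a positive non-decreasing function $k\in C^1(0,\nu)$, put
\[
K(t)=\int_0^tk(s)\,ds,\qquad m(t)=\frac{K(t)}{k(t)},
\]
so that $0<m(t)\leq t$. We write $k\in\mathcal K$ if $m'(t)$ has a limit $\ell$ as $t\searrow0$. Necessarily $\ell\in[0,1]$.

Our purpose is to give a simple proof of the main result of \cite{CR}.

\begin{theorem}[{\cite[Theorem 1.1]{CR}}]\label{main}
Assume $(A_1)$, $f\in RV_{\rho+1}$ with $\rho>0$, and
\begin{equation}\label{B}
b(x)/k^2(d(x))\to1\quad\text{as }d(x)\to0,\qquad\text{for some }k\in\mathcal K.
\end{equation}
If $a<\lambda_{\infty,1}$, then \eqref{eq} has exactly one large solution $u_a$, and
\begin{equation}\label{rate}
\lim_{d(x)\to0}\frac{u_a(x)}{\ph(d(x))}=\left[\frac{2(2+\ell\rho)}{\rho^2}\right]^{1/\rho},
\end{equation}
where $\ph(t)$ is determined, for small $t>0$, by $g(\ph(t))=K(t)^{-2}$.
\end{theorem}

The proof in \cite{CR} works with the Keller--Osserman profile $h$, given by
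\begin{equation}\label{h}
\int_{h(t)}^\infty\frac{ds}{\sqrt{2F(s)}}=K(t),\qquad F(s)=\int_0^sf.
\end{equation}
Karamata's theory is used there to estimate $h'$ and $h''$ and to pass from $h$ to $\ph$. The solution is trapped by one family of supersolutions and two successive families of subsolutions, and its existence is quoted from \cite{CR1}. Later extensions, such as \cite{CD,Mo,Re,ZMML}, also combine Karamata's theory with sub- and supersolutions. For recent work on uniqueness when $a=0$ and $b=1$, see \cite{Kim}.

The proof below rests on two observations. First, an average of $\ln\ph$ in the variable $-\ln K$ has explicit derivatives, whose limits can be read off from \eqref{rv}. This removes $F$, $h$ and all the theorems of Karamata's theory, and it treats $\ell=0$ and $\ell>0$ together. Second, the rate can be found without constructing barriers. If it were wrong, the difference between $u$ and a translate of the profile would have extremum points approaching $\partial\Omega$, and the equation would fail at those points. We also prove existence rather than quote it.

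\begin{remark}
Several ingredients are not ours. The averaging is a simple case of the smoothing of regularly varying functions \cite[\S1.8]{BGT}, and a smooth equivalent of a profile like $\ph$ was used for the Monge--Amp\`ere equation in \cite{CT}. Translating the profile and using the monotonicity of $k$ comes from \cite{GLS,CR}. Lemma~\ref{comp} is a classical comparison principle (cf.\ \cite{CR1}). The existence proof follows the usual pattern for degenerate logistic equations (cf.\ \cite{FKLM,DH,CR1}).
\end{remark}

The same argument gives the second term of the expansion. Let $\omega$ be a positive $C^2$ function for small $t>0$ such that, as $t\searrow0$,
\begin{equation}\label{gauge}
\omega\to0,\qquad m=o(\omega),\qquad m\omega'=o(\omega),\qquad m^2\omega''=o(\omega).
\end{equation}
The next statement contains Theorems 1.2 and 1.3 of \cite{CR}; see Remark~\ref{cases}.

\begin{theorem}\label{second}
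In addition to the hypotheses of Theorem~\ref{main}, suppose that there are real constants $L,R,B$ such that
\[
m'=\ell+L\omega+o(\omega),\qquad \frac{\ph\, g'(\ph)}{g(\ph)}=\rho+R\omega+o(\omega),\qquad \frac{b(x)}{k^2(d)}=1+B\omega(d)+o(\omega(d)),
\]
and that $\ell<1$ or $L\neq0$. Then $u_a(x)=\xi_0h(d)\,[1+\chi\,\omega(d)+o(\omega(d))]$ as $d(x)\to0$, where
\[
\xi_0=\Big(\frac{2+\ell\rho}{2+\rho}\Big)^{1/\rho},\qquad
\chi=\frac{L}{2+\ell\rho}-\frac B\rho-\frac R\rho\left[\frac{2(1-\ell)}{(2+\rho)(2+\ell\rho)}+\ln\xi_0\right].
\]
\end{theorem}

Section~\ref{prelim} contains three lemmas, from which Theorem~\ref{main} is deduced in Section~\ref{pf1}. Section~\ref{pf2}, which is not needed for Theorem~\ref{main}, proves Theorem~\ref{second}.

\section{Preliminaries}\label{prelim}

We assume the hypotheses of Theorem~\ref{main} and set
\[
\beta=2/\rho,\qquad c=\beta(\beta+\ell)=2(2+\ell\rho)/\rho^2.
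\]
Since $g$ is increasing and $g(2u)/g(u)\to2^\rho>1$, we have $g(u)\to\infty$ as $u\to\infty$. Hence $\ph$ is well defined and $\ph(t)\to\infty$ as $t\searrow0$.

\subsection{A smooth profile}

\begin{lemma}\label{profile}
There is a positive $C^2$ function $w$, defined for small $t>0$, such that, as $t\searrow0$,
\[
\frac w\ph\to1,\qquad \frac{mw'}{w}\to-\beta,\qquad \frac{m^2w''}{w}\to c,\qquad K^2g(\xi w)\to\xi^\rho\quad\text{for each }\xi>0.
\]
\end{lemma}

\begin{proof}
For large $y$, define the continuous increasing function $p$ by $g(e^{p(y)})=e^{2y}$. For each $z\in\RR$,
\begin{equation}\label{incr}
p(y+z)-p(y)\to\beta z\qquad\text{as }y\to\infty.
\end{equation}
Indeed, if $\gamma>\beta z$, then \eqref{rv} gives $g(e^{p(y)+\gamma})>e^{2y+2z}$ for large $y$, that is, $p(y)+\gamma>p(y+z)$. If $\gamma<\beta z$, the inequalities are reversed.

Let $P(y)=\int_{-1}^1(1-|z|)\,p(y+z)\,dz$. Then $P$ is of class $C^2$, with
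\begin{equation}\label{P}
P'(y)=\int_0^1[p(y+z)-p(y-z)]\,dz,\qquad P''(y)=p(y+1)-2p(y)+p(y-1).
\end{equation}
For $|z|\leq1$ we have $|p(y+z)-p(y)|\leq p(y+1)-p(y-1)\to2\beta$. So \eqref{incr} and dominated convergence give $P-p\to0$, $P'\to\beta$ and $P''\to0$.

Now take $y=-\ln K(t)$, so that $\ph=e^{p(y)}$, and put $w=e^{P(y)}$. Since $dy/dt=-1/m$,
\begin{equation}\label{w}
\frac w\ph=e^{P-p},\qquad \frac{mw'}{w}=-P',\qquad \frac{m^2w''}{w}=(P')^2+m'P'+P''.
\end{equation}
This proves the first three limits. Finally, if $0<\xi_1<\xi<\xi_2$, then for small $t$ the number $K^2g(\xi w)$ lies between the quotients $g(\xi_i\ph)/g(\ph)$, $i=1,2$, which tend to $\xi_i^\rho$.
\end{proof}

\subsection{Auxiliary results}
Near $\partial\Omega$, the function $d$ is $C^2$, $|\nabla d|=1$ and $\Delta d$ is bounded \cite[\S14.6]{GT}. Let $v(t)$ be a positive $C^2$ function for small $t>0$ such that
\begin{equation}\label{test}
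v\to\infty,\qquad mv'/v=O(1),\qquad m^2v''/v\to c\qquad\text{as }t\searrow0.
\end{equation}
For a constant $\sigma$, put $t=d(x)+\sigma$ and $V(x)=v(t)$. Then $\Delta V=v''(t)+v'(t)\Delta d$, so
\begin{equation}\label{lap}
m^2(t)\,\frac{\Delta V}{V}=\frac{m^2v''}{v}(t)+O(m(t))
\end{equation}
for small positive $t$ and $d(x)$, uniformly in $\sigma$. In particular, $\Delta V>0$ there.

\begin{lemma}\label{touch}
Let $u$ be a large solution of \eqref{eq}, and let $v$ satisfy \eqref{test}.
\begin{enumerate}
\item[(i)] If $\limsup_{d\to0}\,[u-v(d)]=+\infty$, there are $x_n\in\Omega$ and $t_n$ with $0<t_n<d(x_n)\to0$ and
\begin{equation}\label{key}
\frac{b(x_n)}{k^2(t_n)}\,K^2(t_n)\,g(v(t_n))\leq\frac{m^2v''}{v}(t_n)+O(m(t_n)).
\end{equation}
\item[(ii)] If $\liminf_{d\to0}\,[u-v(d)]=-\infty$, there are $x_n\in\Omega$ and $t_n$ with $d(x_n)<t_n\to0$ for which \eqref{key} holds with the inequality reversed.
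\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $\delta>0$.

(i) Let $V_n=v(d-1/n)$. As $d\searrow1/n$ we have $u-V_n\to-\infty$, so $u-V_n$ attains its maximum over $\{1/n<d\leq\delta\}$ at some point $x_n$. Put $t_n=d(x_n)-1/n$. Since $V_n\to v(d)$ pointwise, these maxima tend to $+\infty$. Hence $u(x_n)\to\infty$, and so $d(x_n)\to0$. For large $n$, therefore, $x_n$ is an interior maximum point. At this point $u>V_n$, $\Delta u\leq\Delta V_n$ and $\Delta V_n>0$, whence
\begin{equation}\label{chain}
b\,g(V_n)\leq b\,g(u)=a+\frac{\Delta u}{u}\leq a+\frac{\Delta V_n}{u}\leq a+\frac{\Delta V_n}{V_n}.
\end{equation}
Multiplying by $m^2(t_n)=K^2(t_n)/k^2(t_n)$ and using \eqref{lap}, we get \eqref{key}.

(ii) Let $V_n=v(d+1/n)$. As $d\searrow0$ we have $V_n-u\to-\infty$, so $V_n-u$ attains its maximum over $\{0<d\leq\delta\}$ at some point $x_n$. Put $t_n=d(x_n)+1/n$. Again the maxima tend to $+\infty$, so $v(t_n)\to\infty$ and $t_n\to0$. For large $n$ we then have $u<V_n$ and $\Delta u\geq\Delta V_n>0$ at $x_n$. This reverses every inequality in \eqref{chain}.
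\end{proof}

As usual, $u$ is a subsolution (supersolution) of \eqref{eq} if $\Delta u+au-bf(u)$ is non-negative (non-positive).

\begin{lemma}\label{comp}
Let $u_1,u_2\in C^2(\Omega)$ be a positive subsolution and a positive supersolution of \eqref{eq}, respectively. If $\limsup_{d\to0}u_1/u_2\leq1$, then $u_1\leq u_2$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $q=u_1/u_2$ and $\varepsilon>0$. The open set $\{q>1+\varepsilon\}$ has compact closure in $\Omega$, and $q=1+\varepsilon$ on its boundary. In this set,
\[
\operatorname{div}(u_2^2\nabla q)=u_2\Delta u_1-u_1\Delta u_2\geq b\,u_1u_2\,[g(u_1)-g(u_2)]\geq0.
\]
By the weak maximum principle, the set is empty.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pf1}

\emph{Step} 1. Every large solution $u$ satisfies \eqref{rate}.

Apply Lemma~\ref{touch} to $v=\xi w$, where $\xi>0$. Recall that $k$ is non-decreasing. In case (i), \eqref{B} gives $\liminf b(x_n)/k^2(t_n)\geq1$, so \eqref{key} and Lemma~\ref{profile} yield $\xi^\rho\leq c$. In case (ii), $\limsup b(x_n)/k^2(t_n)\leq1$, and we get $\xi^\rho\geq c$. Hence, near $\partial\Omega$,
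\[
u\leq\xi w(d)+O(1)\quad\text{if }\xi^\rho>c,\qquad u\geq\xi w(d)-O(1)\quad\text{if }\xi^\rho<c.
\]
Since $w/\ph\to1$ and $\ph\to\infty$, it follows that $u/\ph(d)\to c^{1/\rho}$.

\medskip
\emph{Step} 2. There is at most one large solution.

By Step 1, the quotient of two large solutions tends to $1$ at $\partial\Omega$. By Lemma~\ref{comp}, each is bounded above by the other.

\medskip
\emph{Step} 3. There are $n\geq1$ and a positive $\psi\in C^2(\ov\Omega)$ such that $\Delta\psi+a\psi\leq nb\psi$.

This is the only place where $a<\lambda_{\infty,1}$ is used. Let $\lambda_n$ be the first Neumann eigenvalue of $-\Delta+nb$ in $\Omega$. Let $\psi_n\in C^2(\ov\Omega)$ be its eigenfunction, positive on $\ov\Omega$ and normalized in $L^2$. It suffices to find $n$ with $\lambda_n\geq a$. If there is none, then
\[
\int_\Omega\big(|\nabla\psi_n|^2+nb\psi_n^2\big)=\lambda_n<a\qquad\text{for all }n.
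\]
A subsequence of $(\psi_n)$ then converges, weakly in $H^1$ and strongly in $L^2$, to a function $\psi_*$ with $\int\psi_*^2=1$, $\int|\nabla\psi_*|^2\leq a$ and $\int b\psi_*^2=0$. Thus $\psi_*=0$ a.e.\ outside $\ov\Omega_0$, which is absurd if $\Omega_0=\emptyset$. Otherwise the exterior cone condition gives $\psi_*\in H_0^1(\Omega_0)$, and we reach the contradiction $\lambda_{\infty,1}\leq a$.

We recall why the cone condition has this well-known consequence. Extend $\psi_*$ by zero to $\RR^N$. Up to a set of zero capacity, every point is a Lebesgue point of its quasicontinuous representative \cite[\S4.8]{EG}. The complement of $\ov\Omega_0$ has positive lower density at each point outside $\Omega_0$. So this representative vanishes quasi-everywhere outside $\Omega_0$, and this property characterizes $H_0^1(\Omega_0)$ \cite[Theorem 4.5]{HKM}.

\medskip
\emph{Step} 4. A large solution exists.

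Choose a positive $W\in C^2(\Omega)$ equal to $\psi$ near $\ov\Omega_0$ and to $w(d)$ near $\partial\Omega$. For large $\Lambda$, the function $\Lambda W$ is a supersolution, that is,
\begin{equation}\label{super}
\Delta W/W+a\leq b\,g(\Lambda W)\qquad\text{in }\Omega.
\end{equation}
To see this, fix $\Lambda_0$ with $\Lambda_0^\rho>c$. For $\Lambda=\Lambda_0$, the two sides of \eqref{super}, multiplied by $m^2(d)$, tend to $c$ and $\Lambda_0^\rho$ as $d\to0$. So \eqref{super} holds near $\partial\Omega$ for $\Lambda=\Lambda_0$, and hence in the same neighbourhood for all $\Lambda\geq\Lambda_0$. Near $\ov\Omega_0$ it holds as soon as $g(\Lambda\min\psi)\geq n$. On the remaining compact set, $b$ has a positive lower bound and $g(\Lambda W)\to\infty$ uniformly as $\Lambda\to\infty$.

Next, $0$ is a subsolution, and every large multiple of $\psi$ is a supersolution in $C^2(\ov\Omega)$. The method of sub- and supersolutions \cite{Sa} therefore gives, for each integer $j\geq1$, a solution $u_j\geq0$ of \eqref{eq} in $C^2(\ov\Omega)$ with $u_j=j$ on $\partial\Omega$. It is positive by the strong maximum principle, and Lemma~\ref{comp} shows that $u_j\leq u_{j+1}\leq\Lambda W$. By interior elliptic estimates, $u=\lim u_j$ is a $C^2$ solution of \eqref{eq}. It is large because $u\geq u_j$ for every $j$. \qed

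\section{Proof of Theorem~\ref{second}}\label{pf2}

For $s$ near $0$ and $A\in\RR$, put
\[
\rho_s=\rho+Rs,\qquad\beta_s=2/\rho_s,\qquad c_s=\beta_s(\beta_s+\ell+Ls),\qquad X_A(s)=\Big(\frac{c_s}{1+As}\Big)^{1/\rho_s}.
\]
We keep the notation $y=-\ln K(t)$, $p$, $P$, $w$ of Lemma~\ref{profile}. Note that $\ln\ph=p(y)\sim\beta y$, because $P'\to\beta$.

\medskip
\emph{Step} 1. Locally uniformly in $\xi>0$, we have
\begin{equation}\label{fine}
w=\ph\,(1+o(\omega)),\qquad \frac{m^2w''}{w}=c_\omega+o(\omega),\qquad K^2g(\xi w)=\xi^{\rho_\omega}+o(\omega).
\end{equation}

By \eqref{gauge}, $d(\ln\omega)/dy=-m\omega'/\omega\to0$. Hence $\ln\omega=o(y)$, so that $K=o(\omega)$ and $1/\ph=o(\omega)$. Moreover, a bounded change of $y$ multiplies $\omega$ by $1+o(1)$. Since $p'(y)=2g(\ph)/(\ph g'(\ph))=\beta_\omega+o(\omega)$, we can sharpen \eqref{incr} to
\begin{equation}\label{incr2}
p(y+z)-p(y)=\beta_\omega z+o(\omega),\qquad\text{uniformly for bounded }z.
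\end{equation}
Thus $P-p=o(\omega)$, $P'=\beta_\omega+o(\omega)$ and $P''=o(\omega)$. Now \eqref{w} gives the first two relations in \eqref{fine}. For the third, observe that $K^2g(\xi w)=e^{2z}$, where $z$ solves $p(y+z)-p(y)=\ln(\xi w/\ph)$. This $z$ is bounded because $p'\to\beta$, so \eqref{incr2} gives $2z=\rho_\omega\ln\xi+o(\omega)$.

\medskip
\emph{Step} 2. As $d\to0$, we have $u_a=X_B(\omega(d))\,\ph(d)\,[1+o(\omega(d))]$.

Let $v=X_A(\omega)w$. By \eqref{gauge} and \eqref{fine}, $v$ satisfies \eqref{test}, and
\[
\frac{m^2v''}{v}=c_\omega+o(\omega),\qquad K^2g(v)=\frac{c_\omega}{1+A\omega}+o(\omega).
\]
Since $m=o(\omega)$, inequality \eqref{key} becomes
\begin{equation}\label{key2}
b(x_n)/k^2(t_n)\leq1+A\omega(t_n)+o(\omega(t_n)),
\end{equation}
and likewise for the reversed inequality.

We have $1-m'=mk'/k\geq0$. As $\ell<1$ or $L\neq0$, it follows that $1-m'\geq\kappa\omega$ near $0$ for some $\kappa>0$. For any constant $A'$, the function $k^2(1+A'\omega)$ is therefore increasing near $0$, since its logarithmic derivative is $[2(1-m')+o(\omega)]/m$.

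If $A<A'<B$ and $t_n<d(x_n)\to0$, this monotonicity gives $b(x_n)\geq k^2(t_n)(1+A'\omega(t_n))$ for large $n$, contrary to \eqref{key2}. By Lemma~\ref{touch}(i), $u_a\leq v(d)+O(1)$ whenever $A<B$. In the same way, Lemma~\ref{touch}(ii) gives $u_a\geq v(d)-O(1)$ whenever $A>B$. The claim follows on letting $A\to B$, because $1/\ph=o(\omega)$ and $X_A(s)/X_B(s)=1+(B-A)s/\rho+O(s^2)$.

\medskip
\emph{Step} 3. As $t\searrow0$, we have $h=[\beta_\omega(\beta_\omega+1)]^{1/\rho_\omega}\,\ph\,[1+o(\omega)]$.

The integral in \eqref{h} converges, since $\ln g(u)\sim\rho\ln u$. We may write $h(t)=H(K(t))$, where $H''(r)=f(H(r))$ for small $r>0$ and $H(0+)=\infty$. Thus $H$ solves \eqref{eq} in one dimension near the boundary point $r=0$, with $a=0$ and $b=k=1$. For these data, $\ell=1$ and $L=B=0$. The function $\widetilde\omega(r)=\omega(K^{-1}(r))$ satisfies the corresponding form of \eqref{gauge}, because
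\[
r=K=o(\omega),\qquad r\widetilde\omega'=m\omega',\qquad r^2\widetilde\omega''=m^2\omega''+(m'-1)m\omega'.
\]
Lemma~\ref{touch} uses the equation only near the boundary and is valid in any dimension. The condition that $\ell<1$ or $L\neq0$ served only to estimate the left side of \eqref{key2}, which now equals $1$. So Steps 1 and 2 apply to $H$ and prove the claim.

\medskip
Dividing the results of Steps 2 and 3, we obtain, with $\omega=\omega(d)$,
\[
\frac{u_a(x)}{h(d)}=\left[\frac{2+(\ell+L\omega)\rho_\omega}{(2+\rho_\omega)(1+B\omega)}\right]^{1/\rho_\omega}[1+o(\omega)].
\]
The first factor is a smooth function of $\omega$. At $\omega=0$ its value is $\xi_0$ and its logarithmic derivative is $\chi$. \qed

\begin{remark}\label{cases}
In Theorems 1.2 and 1.3 of \cite{CR}, one has $b=k^2(d)(1+\widetilde c\,d^\theta+o(d^\theta))$ with $\theta>0$. In each of their cases the hypotheses on $f$ imply
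\[
(\ln u)^\tau\big[ug'(u)/g(u)-\rho\big]\to\ell^\star\qquad\text{as }u\to\infty,
\]
with $\tau>0$ as below. Here $\ell^\star=0$ if the bracket vanishes for large $u$ or is, up to sign, regularly varying of negative index. The limits below follow from $\ln\ph\sim\beta y$, $dy/dt=-1/m$ and L'Hospital's rule.

(a) In \cite[Theorem 1.3]{CR}, $\ell>0$ and $(-\ln t)^\tau(m'-\ell)\to L_\sharp$, with $\ell<1$ or $L_\sharp\neq0$. Then $(-\ln t)/\ln\ph\to\rho\ell/2$. Theorem~\ref{second} applies with
\[
\omega=(-\ln t)^{-\tau},\qquad L=L_\sharp,\qquad B=0,\qquad R=\ell^\star(\rho\ell/2)^\tau.
\]

(b) In \cite[Theorem 1.2]{CR}, $\ell=0$ and $t^{-\zeta}m'\to L_\star$ for some $\zeta>0$, while $\tau=\varpi/\zeta$ with $\varpi=\min\{\theta,\zeta\}$. Then $t^{-\zeta}/\ln\ph\to\rho\zeta L_\star/(2+2\zeta)$. Theorem~\ref{second} applies with
\[
\omega=t^\varpi,\qquad L=L_\star\mathbf 1_{\{\zeta\leq\theta\}},\qquad B=\widetilde c\,\mathbf 1_{\{\theta\leq\zeta\}},\qquad R=\ell^\star\Big(\frac{\rho\zeta L_\star}{2+2\zeta}\Big)^\tau.
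\]
In both cases $\chi$ is the coefficient found in \cite{CR}.
\end{remark}

\end{document}
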